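\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sing}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Thermodynamics of smooth pseudo-Anosov models]{A short proof of the thermodynamic formalism for smooth pseudo-Anosov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Veconi's theorem on the geometric $t$-potentials of the Gerber--Katok smooth models of pseudo-Anosov homeomorphisms. For $t<1$ the equilibrium measure is unique and Bernoulli, has exponential decay of correlations and satisfies the Central Limit Theorem, and the pressure is analytic. For $t\ge1$ we list all equilibrium measures. The analysis near the singularities reduces to a monotone quadratic form and an exact formula for the passage map. The proof covers every $t<1$ for a fixed diffeomorphism.
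\end{abstract}

\maketitle

\section{Introduction}

According to the Nielsen--Thurston classification \cite{Th}, every homeomorphism of a closed orientable surface is isotopic to one that is periodic, reducible or pseudo-Anosov. A pseudo-Anosov homeomorphism stretches one singular foliation and shrinks a transverse one at a constant rate, and it fails to be smooth at the singularities. Gerber and Katok \cite{GK} removed this defect by slowing down the motion near each singularity, as Katok \cite{Ka} had done on the torus. They obtained an area-preserving $C^\infty$ diffeomorphism $g$, conjugate to the original map, for which the singularities are indifferent fixed points.

The conjugacy gives $g$ a finite Markov coding. This coding is not H\"older continuous, so the classical theory \cite{Bo} does not apply to the geometric potentials $\varphi_t=-t\log\|Dg|_{E^u}\|$. For the Katok map, Pesin, Senti and Zhang \cite{PSZ} overcame this difficulty with Young towers, and Veconi \cite{Ve} adapted their method to the Gerber--Katok models. He showed that, given $t_0<0$, a sufficiently small slow-down region makes the equilibrium measure of $\varphi_t$ unique and exponentially mixing for $t_0<t<1$. He also determined the equilibrium measures for $t\geq 1$.

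Two other approaches are relevant. Using specification, Wang \cite{Wa} proved uniqueness for all $t<1$ for Katok maps with small parameters; that method gives no rate of mixing. Buzzi, Crovisier and Sarig \cite{BCS} developed a general theory of strong positive recurrence for diffeomorphisms, which covers $t=0$. It applies to other potentials once strong positive recurrence has been verified, as Luo and Yang \cite{LY} have done for H\"older potentials with oscillation less than the entropy. That theory rests on Pesin blocks and on the countable coding of a general diffeomorphism. We use neither.

In this paper we reprove Veconi's theorem, with $t_0=-\infty$ (Theorem \ref{main}). Like \cite{PSZ,Ve}, we study first returns to one rectangle of a Markov partition. The three main steps of those papers are replaced as follows.
\begin{itemize}[leftmargin=2em]
\item \emph{Contraction.} The form $\Delta_1^2-\Delta_2^2$, evaluated on the displacement between two nearby orbits, never decreases. It is a Lyapunov form in the sense of Lewowicz \cite{Le}. No estimate on individual solutions of the slowed equation is needed.
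\item \emph{Distortion.} An orbit passing a singularity follows the linear motion with a delay that depends only on the first integral $s_1s_2$. This gives the derivative of the entire passage in closed form. Bruin and Terhesiu \cite{BT} used a first integral to study passage times at neutral saddles, and describing a passage by its incoming stable and outgoing unstable coordinates goes back to Shilnikov \cite{Sh}.
\item \emph{Tails.} We first prove uniqueness and full support. It follows that lowering the potential on one rectangle lowers the pressure, and this gives exponential tails. The last implication is modelled on the criterion for strong positive recurrence of Markov shifts in \cite{Sa1,CS}. It replaces the counting of return words and the entropy comparison as the slow-down region shrinks, which are the source of the bound $t_0$.
\end{itemize}
We use no result of \cite{PSZ} or \cite{Ve}. Besides the construction of $g$ and its Markov partition, we quote only standard ergodic theory, chiefly the entropy formulas, the Ruelle--Perron--Frobenius theorem for a full shift, and Young's theorem on expanding towers.

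Sections 2 and 3 describe the maps, and Section 4 states the theorem. Section 5 contains all the geometric estimates. Section 6 collects the symbolic tools, Section 7 builds the tower, and Section 8 completes the proof.

\section{Preliminaries}

Let $f$ be a pseudo-Anosov homeomorphism of a closed surface $M$, with dilatation $\lambda>1$ and singular set $\Sing$. As in \cite{Ve}, we assume that $f$ fixes each singularity and each prong.

The transverse measures define \emph{flat coordinates} $s=(s_1,s_2)$ on $M\setminus\Sing$, unique up to translations and changes of sign. In these coordinates $Df=F:=\operatorname{diag}(\lambda,\lambda^{-1})$, up to signs. Around a singularity with $p\ge3$ prongs there is a smooth chart $z$ such that the branches of $s_1+is_2=(2/p)z^{p/2}$ are flat coordinates. The unstable prongs $\{s_2=0\}$ and the stable prongs $\{s_1=0\}$ cut this chart into $2p$ \emph{quadrants}, and $f=F$ in each of them.

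We write $d$ for the flat distance. Any Riemannian distance on $M$ is bounded by a constant times a positive power of $d$, so H\"older functions on $M$ are H\"older for $d$.

\begin{proposition}[Markov partitions, {\cite[Expos\'es 9 and 10]{FLP}}]\label{markov}
Let $g$ be topologically conjugate to $f$, and let $\delta>0$. There are a topologically mixing subshift of finite type $(\Sigma,\sigma)$ and a continuous finite-to-one surjection $\pi:\Sigma\to M$ with $\pi\sigma=g\pi$, such that the rectangles $R_a=\pi[a]$ have diameter less than $\delta$. There are closed nowhere dense sets $\partial^s\supset g\partial^s$ and $\partial^u\supset g^{-1}\partial^u$ such that every point whose orbit avoids $\partial^s\cup\partial^u$ has a single preimage.
\end{proposition}

All invariant measures below are probability measures. Each invariant measure on $M$ lifts to $\Sigma$, and $\pi$ preserves entropy because it is finite-to-one. Hence the equilibrium measures of a continuous potential on $M$ are exactly the projections of those of its lift. If an ergodic measure on $\Sigma$ has full support, its projection gives no mass to $\partial^s\cup\partial^u$, so $\pi$ is an isomorphism for that measure.

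We write $S_n$ for Birkhoff sums. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Pseudo-Anosov diffeomorphisms}

We recall the construction of \cite{GK}; see also \cite[Section 6.4]{BP}. At each singularity choose radii $0<\rho_1\le\rho<\rho_0/\lambda$, small enough that the discs $\{|s|\le\lambda\rho_0\}$ lie in the singular charts and are disjoint. Choose a nondecreasing function $\Psi$ on $[0,\infty)$, smooth away from $0$, such that
\[
\Psi(u)=(p/2)^{2\alpha}u^{\alpha}\ \text{ for }u\le\rho_1^2,\qquad
\Psi(u)=1\ \text{ for }u\ge\rho^2,\qquad\text{where }\alpha=\frac{p-2}{p}.
\]
These data may depend on the singularity. Let $G$ be the time-one map of
\begin{equation}\label{ode}
\dot s=(\log\lambda)\,\Psi(|s|^2)\,(s_1,-s_2).
\end{equation}
Let $\U$ be the union of the discs $\{|s|<\rho_0\}$. The \emph{pseudo-Anosov diffeomorphism} $g$ equals $G$ on $\U$ and $f$ elsewhere. We call $\{|s|<\rho\}$ the \emph{slow disc}. A trajectory starting in $\{|s|>\lambda\rho\}$ misses the slow disc for one unit of time, so $g=f$ outside the discs $\{|s|\le\lambda\rho\}$.

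In the notation of \cite{Ve}, $\rho_j=\tilde r_j$. The requirement made there that $G=F$ near the circle $|s|=\rho_0$ gives our radius $\rho$, as one sees by following a point on a stable prong.

Replacing the flat metric by $|ds|^2/\Psi(|s|^2)$ in the singular charts gives a smooth Riemannian metric, equal to $|dz|^2$ near $\Sing$. Let $\mu_1$ be its normalized area.

\begin{proposition}[\cite{GK}]\label{GK}
The map $g$ is a $C^\infty$ diffeomorphism, topologically conjugate to $f$. It preserves $\mu_1$, and $Dg=\mathrm{Id}$ on $\Sing$. The unstable line field $E^u$ is continuous and $Dg$-invariant on $M\setminus\Sing$, and in flat coordinates it is spanned by a vector $(1,\eta(x))$ with $|\eta(x)|\le1$.
\end{proposition}

\section{Main results}

Put $\varphi=-\log\|Dg|_{E^u}\|$ on $M\setminus\Sing$ and $\varphi=0$ on $\Sing$. This function is continuous by Proposition \ref{GK}. The \emph{geometric $t$-potential} is $\varphi_t=t\varphi$. For an invariant measure $\nu$, let
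\[
\E_t(\nu)=h_\nu(g)+t\int\varphi\,d\nu,\qquad P(t)=\sup_\nu\E_t(\nu).
\]
An \emph{equilibrium measure} for $\varphi_t$ is one that attains this supremum. A change of Riemannian metric adds to $\varphi$ the coboundary of a bounded measurable function and leaves $\E_t$ unchanged, so we may use the metric of Section 3. An \emph{SRB measure} is an invariant measure with a positive Lyapunov exponent almost everywhere and with absolutely continuous conditional measures on unstable manifolds.

Let $\mu$ be invariant and let $\HH\subset L^2(\mu)$. We say that $\mu$ has \emph{exponential decay of correlations} for $\HH$ if
\[
\int(\psi\circ g^n)\,\psi'\,d\mu-\int\psi\,d\mu\int\psi'\,d\mu
\]
tends to zero exponentially fast for all $\psi,\psi'\in\HH$. We say that $\mu$ satisfies the \emph{Central Limit Theorem} for $\HH$ if, for each $\psi\in\HH$, the sums $n^{-1/2}S_n(\psi-\int\psi\,d\mu)$ converge in law to a centred Gaussian, whose variance is positive unless $\psi-\int\psi\,d\mu=u\circ g-u$ almost everywhere for some $u\in\HH$.

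\begin{theorem}\label{main}
Let $g$ be a pseudo-Anosov diffeomorphism.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item For every $t<1$, the potential $\varphi_t$ has a unique equilibrium measure $\mu_t$. This measure is Bernoulli. It has exponential decay of correlations and satisfies the Central Limit Theorem for a class that contains all H\"older functions, and a single rate of decay serves for all functions with a given H\"older exponent. The function $P$ is real analytic on $(-\infty,1)$.
\item The area $\mu_1$ is ergodic and is the only SRB measure. The equilibrium measures for $\varphi_1$ are the convex combinations of $\mu_1$ and the Dirac measures at the singularities.
\item For $t>1$, the equilibrium measures for $\varphi_t$ are the convex combinations of the Dirac measures at the singularities.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{Ve}, where part (1) is stated on an interval $(t_0,1)$ and the radius of the slow-down depends on $t_0$. In particular, there is no phase transition at any negative $t$.
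\end{remark}

\begin{remark}
The rate of decay must be allowed to depend on the H\"older exponent. Let $\psi\neq0$ be Lipschitz with mean zero and autocorrelations $c_j$. For each $0<r<1$ the function $\sum_{j\ge0}r^j\psi\circ g^j$ is H\"older, and its correlation with $\psi\circ g^n$ is $r^n\sum_{j\le n}c_jr^{-j}$. Since $\sum_{j\in\Z}c_jr^{-j}$ is analytic near $r=1$ and not identically zero, arbitrarily slow exponential rates occur.
\end{remark}

\section{Dynamics near singularities}

Fix a coding as in Proposition \ref{markov}, with $\delta$ small in terms of $g$. Call a symbol $a$ \emph{inner} if $R_a\subset\U$, and \emph{outer} otherwise. Taking $\delta<\rho_0-\lambda\rho$ at every singularity, we ensure that the outer rectangles miss the discs $\{|s|\le\lambda\rho\}$. Thus $g=f$ near them, and the metric is flat there. By \eqref{ode}, the only full orbits contained in $\U$ are the singularities, so a sequence of inner symbols codes a point of $\Sing$.

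A \emph{block of length $n\ge1$} is an admissible word $a_0\cdots a_n$ in which $a_0$ and $a_n$ are outer and all other symbols are inner. A point $x$ \emph{follows} a word $a_0\cdots a_n$ if $x_j:=g^jx\in R_{a_j}$ for $0\le j\le n$. A \emph{passage} is a solution of \eqref{ode} on a time interval $[0,n]$ that lies in one quadrant and whose endpoints $s$ and $s'$ satisfy
\begin{equation}\label{ends}
\lambda\rho<|s|,|s'|<\lambda\rho_0,\qquad 0<s_1\le s_2/\lambda,\qquad 0<s_2'\le s_1'/\lambda,
\end{equation}
for a suitable choice of the signs of the coordinates.

\begin{lemma}\label{alt}
If $x$ and $y$ follow the same block of length $n$, then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $0\le j<n$, the points $x_j$ and $y_j$ lie outside the slow discs, and $g=f$ and $Dg=Df$ at both of them.
\item The two orbit segments are the integer-time points of two passages in the same quadrant.
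\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, then (i) holds. If $n\ge2$, both segments lie on solutions of \eqref{ode} in the same singular chart, with endpoints in $\{\lambda\rho<|s|<\lambda\rho_0\}$. If neither solution enters the slow disc, then (i) holds again.

Suppose that the solution through $x$ enters it. The product $s_1s_2$ is constant along solutions, so $2|s_1s_2|<\rho^2$. Moreover $s_1^2-s_2^2$ is increasing and has the sign of the derivative of $|s|$. Hence $|s_1|<|s_2|$ at time $0$, and therefore
\[
|s_1/s_2|\le 2|s_1s_2|/|s|^2<\lambda^{-2}.
\]
In the same way $|s_2'/s_1'|<\lambda^{-2}$ at time $n$. For small $\delta$, the endpoints of the solution through $y$ satisfy these bounds with $\lambda^{-1}$ in place of $\lambda^{-2}$, relative to the same stable prong at time $0$ and the same unstable prong at time $n$. Prongs are invariant, so both solutions run inside the quadrant bounded by these two prongs.
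\end{proof}

We now integrate a passage. Write $s=\sqrt H\,(e^v,e^{-v})$, so that $H=s_1s_2$ and $|s|^2=2H\cosh2v$. Equation \eqref{ode} becomes $\dot H=0$, $\dot v=(\log\lambda)\Psi(2H\cosh2v)$. Define the \emph{delay} and the \emph{twist} by
\[
D(H)=\int_{\R}\Big(\frac1{\Psi(2H\cosh2v)}-1\Big)\,dv,\qquad \gamma(H)=-HD'(H).
\]
A passage runs from some $v<0$ to some $v'>0$, and by \eqref{ends} the integrand vanishes outside $[v,v']$. Thus $n\log\lambda=v'-v+D(H)$. Since $v'-v=\log(s_1'/s_1)$, we obtain
\begin{equation}\label{passage}
\log s_2+\log s_1'=\log H-D(H)+n\log\lambda .
\end{equation}
The derivative of the right side with respect to $\log H$ is $1+\gamma$.

\begin{lemma}\label{twist}
We have $\gamma\ge0$, and $\log(1+\gamma)$ is a Lipschitz function of $\log H$.
\end{lemma}

\begin{proof}
Let $B(u)=u\Psi'(u)/\Psi(u)^2\ge0$. With $u=2H\cosh2v$, differentiation under the integral gives
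\[
\gamma=\int_\R B(u)\,dv,\qquad H\gamma'=\int_\R uB'(u)\,dv .
\]
The function $uB'(u)$ equals $-\alpha B(u)$ for $u\le\rho_1^2$, vanishes for $u\ge\rho^2$, and is bounded in between. If $\rho_1^2\le u\le\rho^2$, then $\rho_1^2/2\le He^{2|v|}\le\rho^2$, which confines $v$ to a set of length at most $\log(2\rho^2/\rho_1^2)$. Hence $|H\gamma'|\le\alpha\gamma+C$.
\end{proof}

When $x$ follows a block of length $n$, define $J(x)>0$ by $Dg^n_x(1,\eta(x))=\pm J(x)(1,\eta(x_n))$. Since the metric is flat at both ends,
\begin{equation}\label{sum}
-S_n\varphi(x)=\log J(x)+\tfrac12\log(1+\eta(x_n)^2)-\tfrac12\log(1+\eta(x)^2).
\end{equation}
Slopes at nearby points are always compared in a common flat chart.

\begin{lemma}\label{oneblock}
Let $x$ and $y$ follow the same block of length $n$. Put $\varepsilon=d(x,y)+d(x_n,y_n)$ and $\xi=|\eta(x)-\eta(y)|$. Then $J(x)\ge\lambda$, and
\[
|\eta(x_n)-\eta(y_n)|\le\lambda^{-2}\xi+C\varepsilon,\qquad
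|S_n\varphi(x)-S_n\varphi(y)|\le C(\xi+\varepsilon),
\]
where $C$ does not depend on the block.
\end{lemma}

\begin{proof}
In case (i) of Lemma \ref{alt}, $J=\lambda^n$ and slopes are multiplied by $\lambda^{-2n}$, so the claims are clear.

In case (ii), identity \eqref{passage} holds for all nearby initial points, and we differentiate it along a vector $(1,\eta)$ with $|\eta|\le1$. Put $q=1+\eta s_1/s_2$, so that $1-\lambda^{-1}\le q\le2$. The derivatives of $\log H$ and $\log s_2$ are $q/s_1$ and $(q-1)/s_1$. By \eqref{passage}, the derivative of $\log s_1'$ is $(1+\gamma q)/s_1$. That of $\log s_2'=\log H-\log s_1'$ is then $(q-1-\gamma q)/s_1$. So the image of $(1,\eta)$ is $J\cdot(1,\eta')$, where
\begin{equation}\label{derivative}
J=\frac{s_2s_1'}{H}\,(1+\gamma q),\qquad
\eta'=\frac{s_2'}{s_1'}\Big(\frac{q}{1+\gamma q}-1\Big).
\end{equation}
By \eqref{ends}, $J\ge s_1'/s_1=e^{v'-v}\ge\lambda$, and
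\[
0<\frac{\partial\eta'}{\partial\eta}=\frac{s_2'}{s_1'}\,\frac{s_1}{s_2}\,\frac1{(1+\gamma q)^2}\le\lambda^{-2}.
\]

Next we compare the two passages. Both $s_2$ and $s_1'$ are bounded away from zero, so each of $\log s_2$, $\log s_1'$, $s_1/s_2$ and $s_2'/s_1'$ differs by $O(\varepsilon)$ between them. They have the same $n$, and $1+\gamma\ge1$, so \eqref{passage} shows that $\log H$ also differs by $O(\varepsilon)$. By Lemma \ref{twist}, so does $\log(1+\gamma)$.

As functions of $\log(1+\gamma)\ge0$ and $q\in[1-\lambda^{-1},2]$, both $\log(1+\gamma q)$ and $q/(1+\gamma q)$ have bounded partial derivatives. Thus, for fixed $\eta$, changing the passage changes $\log J$ and $\eta'$ by $O(\varepsilon)$. For a fixed passage, changing $\eta$ by $\xi$ changes $\log J$ by $O(\xi)$ and $\eta'$ by at most $\lambda^{-2}\xi$. Together with \eqref{sum}, this proves the lemma.
\end{proof}

The next proposition says that the coding and the potential are H\"older continuous when time is counted in blocks. Set $\theta=\lambda^{-1/2}$.

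\begin{proposition}\label{holder}
Let $x$ and $y$ follow the same word $a_0\cdots a_N$, whose outer symbols occur at the times $0=n_0<\dots<n_\ell=N$. For $0\le i<\ell$,
\[
\max_{n_i\le j\le n_{i+1}}d(x_j,y_j)+\Big|\sum_{n_i\le j<n_{i+1}}\big(\varphi(x_j)-\varphi(y_j)\big)\Big|\le C\theta^{\min(i,\ell-i)} .
\]
\end{proposition}

\begin{proof}
Let $\Delta^j$ be the flat displacement from $x_j$ to $y_j$. By Lemma \ref{alt}, the two points lie either in a small flat disc or in a common quadrant, so $\Delta^j$ is defined up to signs and has length $d(x_j,y_j)<\delta$. Put $Q(\Delta)=\Delta_1^2-\Delta_2^2$ and $Q_j=Q(\Delta^j)$. We claim that
\begin{equation}\label{lyap}
Q_{j+1}-Q_j\ge c\,|\Delta^j|^4\qquad(0\le j<N).
\end{equation}
In case (i) of Lemma \ref{alt}, $\Delta^{j+1}=F\Delta^j$, and $Q(F\Delta)-Q(\Delta)\ge(1-\lambda^{-2})|\Delta|^2$. In case (ii), let $s$ and $\tilde s$ be the two solutions, let $\Delta=\tilde s-s$, and let $\Psi$ and $\tilde\Psi$ denote the values of $\Psi(|\cdot|^2)$ along them. Then
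\[
\frac{\dot Q}{\log\lambda}=2\langle\Delta,\tilde\Psi\tilde s-\Psi s\rangle
=(\tilde\Psi+\Psi)|\Delta|^2+(\tilde\Psi-\Psi)(|\tilde s|^2-|s|^2)\ge c|\Delta|^4,
\]
because $\Psi(u)$ is nondecreasing and is at least $cu$ on bounded intervals. The field \eqref{ode} is Lipschitz in the quadrant, so $|\Delta|\ge c|\Delta^j|$ during $[j,j+1]$. Integration gives \eqref{lyap}.

The first step of every block is linear, and $Q(F\Delta)\ge\lambda^{\pm2}Q(\Delta)$ for both choices of sign. Since $Q_j$ is nondecreasing, $Q_{n_{i+1}}\ge\lambda^{\pm2}Q_{n_i}$. Iterating from the two ends, where $|Q|\le\delta^2$, we get
\[
-\delta^2\lambda^{-2i}\le Q_{n_i}\le\delta^2\lambda^{-2(\ell-i)} .
\]
For $n_i\le j<n_{i+1}$, \eqref{lyap} now gives $c|\Delta^j|^4\le Q_{n_{i+1}}-Q_{n_i}\le C\lambda^{-2\min(i,\ell-i)}$. This proves the bound on distances; the time $n_{i+1}$ is covered by the next block, or trivially if $i+1=\ell$.

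Let $\xi_i=|\eta(x_{n_i})-\eta(y_{n_i})|$. Then $\xi_0\le2$, and $\xi_{i+1}\le\lambda^{-2}\xi_i+C\theta^{\min(i,\ell-i)}$ by Lemma \ref{oneblock}. As $\lambda^{-2}<\theta$, induction gives $\xi_i\le C\theta^{\min(i,\ell-i)}$. The last inequality of Lemma \ref{oneblock} finishes the proof.
\end{proof}

\section{Thermodynamics of full shifts and towers}

Let $\W$ be a countable alphabet and let $T$ be the shift on $\W^\N$, where $\N=\{0,1,\dots\}$. Give $\W^\N$ the metric $\theta^{k/2}$, where $k$ is the first place at which two sequences differ. Let $\B$ be the Banach space of bounded Lipschitz functions. A potential $V$ is \emph{locally Lipschitz} if it is Lipschitz on each cylinder $[w]$, $w\in\W$, with a common constant. Its pressure $\PP(V)$ is the supremum of $h_m(T)+\int V\,dm$ over the invariant measures $m$ that use only finitely many letters.

The following is the Ruelle--Perron--Frobenius theorem with its variational principle. See \cite[Chapter 2]{MU} and \cite{Sa2}, and \cite{BS} for the uniqueness in (c).

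\begin{proposition}\label{rpf}
Let $V$ be locally Lipschitz. Then $\PP(V)<\infty$ if and only if $\sum_w\exp\sup_{[w]}V<\infty$, and in that case the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The operator $\LL_Vv(\omega)=\sum_we^{V(w\omega)}v(w\omega)$ on $\B$ has the simple eigenvalue $e^{\PP(V)}$. The rest of its spectrum lies in a disc of smaller radius.
\item There are an invariant measure $m_V$ and a constant $K$ such that, for every cylinder $Z$ of length $k$,
\[
|\log m_V(Z)-S_kV+k\PP(V)|\le K\quad\text{on }Z,
\]
and $T^k_*\,m_V(\,\cdot\mid Z)=v_Z\,m_V$ with $\|\log v_Z\|_\B\le K$.
\item If $m$ is invariant, $V\in L^1(m)$ and $h_m(T)+\int V\,dm\ge\PP(V)$, then equality holds and $m=m_V$.
\end{enumerate}
\end{proposition}

Given a height function $\tau(\omega)\geq 1$ that depends only on $\omega_0$, the \emph{tower} is $\{(\omega,l):0\le l<\tau(\omega)\}$. The tower map $\widehat T$ raises $l$ by one, except at the top, where it sends $(\omega,\tau(\omega)-1)$ to $(T\omega,0)$. If $\tau\in L^1(m)$, let $m^\tau$ be the probability measure obtained by placing a copy of $m$ on each level and normalizing.

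\begin{proposition}[Young {\cite[Theorem 2]{Yo}}]\label{young}
Let $m=m_V$. Suppose that the values of $\tau$ have greatest common divisor $1$ and that $\int e^{\epsilon\tau}dm<\infty$ for some $\epsilon>0$. Then there is $\kappa<1$ such that, in total variation,
\[
\|\widehat T^n_*(v\,m)-m^\tau\|\le C\|v\|_\B\,\kappa^n
\]
for every probability density $v\in\B$ on the level $l=0$.
\end{proposition}

Young states the bound $O(\kappa^n)$ for each $v\in\B$ that is bounded away from zero. Such densities span $\B$, so the factor $C\|v\|_\B$ follows from the uniform boundedness principle.

All the statistical properties will be deduced from one mixing estimate. Let $\mu$ be an invariant measure on $\Sigma$, let $\F_i^j$ be generated by the coordinates from $i$ to $j$, and put
\[
\beta(n)=\sup_{k\ge0}\ \sum_{Z\text{ atom of }\F_{-k}^0}\mu(Z)\,\big\|\mu(\,\cdot\mid Z)-\mu\big\|_{\F_n^\infty},
\]
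where the norm is total variation on $\F_n^\infty$. For $0<\kappa<1$, let $\HH_\kappa$ be the space of real $\psi\in L^2(\mu)$ such that
\[
\Big\|E(\psi\mid\F_n^\infty)-\int\psi\,d\mu\Big\|_2+\big\|\psi-E(\psi\mid\F_{-n}^\infty)\big\|_2=O(\kappa^n)\qquad(n\to+\infty).
\]
The proof of the next lemma is Gordin's martingale argument \cite{Go}.

\begin{lemma}\label{gordin}
Suppose that $\beta(n)=O(\kappa_0^n)$ with $\kappa_0<1$. Then $\mu$ is Bernoulli. It satisfies the Central Limit Theorem for $\HH=\bigcup_\kappa\HH_\kappa$, and correlations of functions in $\HH_\kappa$ are $O(n\kappa^n)$. If $\psi$ is bounded and $\|\psi-E(\psi\mid\F_{-n}^n)\|_2=O(\kappa_1^n)$ with $\kappa_1<1$, then $\psi\in\HH_\kappa$ for some $\kappa$ depending only on $\kappa_0$ and $\kappa_1$.
\end{lemma}

\begin{proof}
Since $\beta(n)\to0$, the partition into symbols is weak Bernoulli. So $\mu$ is Bernoulli \cite{FO}, and $\bigcap_n\F_n^\infty$ is trivial.

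Let $U\psi=\psi\circ\sigma$ and $L=L^2(\F_0^\infty)\ominus L^2(\F_1^\infty)$. Every $\psi$ of mean zero has an orthogonal expansion $\psi=\sum_{j\in\Z}U^j\psi_j$ with $\psi_j\in L$. It lies in $\HH_\kappa$ exactly when $\|\psi_j\|_2=O(\kappa^{|j|})$. For two such functions,
\[
\langle U^n\psi,\psi'\rangle=\sum_j\langle\psi_j,\psi'_{j+n}\rangle=O(n\kappa^n).
\]
Put $X=\sum_j\psi_j\in L$. Let $u_j=\sum_{i>j}\psi_i$ for $j\ge0$ and $u_j=-\sum_{i\le j}\psi_i$ for $j<0$. Then $u=\sum_jU^ju_j$ belongs to $\HH_\kappa$, and $\psi=X+Uu-u$. The functions $U^{-j}X$ form a stationary ergodic sequence of martingale differences. By \cite{Bi} and stationarity, $n^{-1/2}S_n\psi$ tends in law to a centred Gaussian of variance $\|X\|_2^2$. If this variance is zero, then $\psi=Uu-u$.

For the last assertion, take $\psi$ of mean zero, and let $\psi^{(n)}=E(\psi\mid\F_{-n}^n)$ and $Y=E(\psi^{(n)}\mid\F_{2n}^\infty)$. Then $\|Y\|_2^2=\int\psi^{(n)}Y\,d\mu\le\|\psi\|_\infty^2\beta(n)$. Hence $\|E(\psi\mid\F_{2n}^\infty)\|_2=O(\kappa_1^n+\kappa_0^{n/2})$. Also $\|\psi-E(\psi\mid\F_{-n}^\infty)\|_2\le\|\psi-\psi^{(n)}\|_2$.
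\end{proof}

\section{Towers over pseudo-Anosov diffeomorphisms}

From now on we write $\varphi$ also for $\varphi\circ\pi$, and we define $\E_t$ on $\Sigma$ by the same formula as on $M$. Call an ergodic measure on $\Sigma$ \emph{regular} if it charges some outer symbol. Any other ergodic measure projects to a Dirac measure on $\Sing$.

Fix an outer symbol $b$. Let $\W$ be the set of \emph{return words}, that is, words $w$ that begin with $b$, contain no other $b$, and are such that $wb$ is admissible. The sequences in $[b]$ that visit $b$ infinitely often in both directions form the full shift $\W^\Z$. Its shift $T$ is the first return map, and the return time $\tau(\omega)$ is the length $|\omega_0|$ of the word $\omega_0$. Since $\Sigma$ is mixing, the values of $\tau$ have greatest common divisor $1$.

\begin{lemma}\label{sinai}
There is a bounded function $u$ on $\W^\Z$ such that $\Phi=S_\tau\varphi+u\circ T-u$ depends only on $(\omega_i)_{i\ge0}$ and is locally Lipschitz on $\W^\N$. In particular, $|\Phi|\le C\tau$.
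\end{lemma}

\begin{proof}
Put $A=S_\tau\varphi$, and suppose that $\omega$ and $\omega'$ agree on $[-k,k]$, with $k\ge0$. The common word $\omega_{-k}\cdots\omega_kb$ consists of some number $\ell$ of blocks, and those coming from $\omega_0$ have indices $k\le i<\ell-k$. By Proposition \ref{holder},
\[
|A(\omega)-A(\omega')|\le C\sum_{k\le i<\ell-k}\theta^{\min(i,\ell-i)}\le C\theta^k.
\]
We now apply Sinai's device \cite[Lemma 1.6]{Bo}. Let $\omega^*$ be $\omega$ with all letters in negative positions replaced by one fixed letter, and put $u(\omega)=\sum_{j\ge0}\big(A(T^j\omega)-A(T^j\omega^*)\big)$. Then $u$ is bounded, and
\[
\Phi(\omega)=A(\omega^*)+\sum_{j\ge0}\big(A(T^{j+1}\omega^*)-A(T^j(T\omega)^*)\big).
\]
The $j$th term is $O(\theta^j)$. If $j<k$, it changes by $O(\theta^{k-j})$ when $\omega$ is altered beyond position $k$. So such an alteration changes $\Phi$ by $O(\theta^{k/2})$.
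\end{proof}

Put $V_{t,\zeta}=t\Phi-\zeta\tau$. We identify invariant measures on $\W^\N$ with their natural extensions to $\W^\Z$. An invariant measure $m$ with $\bar\tau=\int\tau\,dm<\infty$ spreads to a $\sigma$-invariant measure $\hat m$ with $\hat m[b]=1/\bar\tau$. Every ergodic $\nu$ with $\nu[b]>0$ arises in this way, from $m=\nu(\,\cdot\mid[b])$. The formulas of Abramov and Kac give
\begin{equation}\label{abramov}
h_m(T)+\int V_{t,\zeta}\,dm=\bar\tau\,\big(\E_t(\hat m)-\zeta\big).
\end{equation}

\begin{proposition}\label{unique}
For each $t\in\R$, the potential $\varphi_t$ has at most one regular ergodic equilibrium measure on $\Sigma$. If there is one, it has full support. Moreover, for every choice of $b$, it equals $\hat m_V$, where $V=V_{t,P(t)}$, and $\PP(V)=0$.
\end{proposition}

\begin{proof}
Let $\nu$ be such a measure, and first choose $b$ with $\nu[b]>0$. By \eqref{abramov}, $\PP(V)\le0$, while $m=\nu(\,\cdot\mid[b])$ satisfies $h_m(T)+\int V\,dm=0$. Proposition \ref{rpf}(c) gives $\PP(V)=0$ and $m=m_V$. This measure charges every cylinder, and every admissible word occurs in some concatenation of return words. So $\nu$ has full support. The argument therefore applies to every outer symbol $b$, and it determines $\nu$.
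\end{proof}

\begin{proposition}\label{tail}
Suppose that $P(t)>0$. Then $\varphi_t$ has a unique equilibrium measure on $\Sigma$, and this measure is regular. Moreover, there is $\epsilon>0$ such that
\begin{equation}\label{gap}
\sum_{w\in\W}\exp\Big(\sup_{[w]}V_{t,P(t)}+\epsilon|w|\Big)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Every continuous potential on $\Sigma$ has an equilibrium measure, and the ergodic components of an equilibrium measure are again equilibrium measures. Ergodic measures that are not regular have $\E_t=0<P(t)$. So Proposition \ref{unique} shows that there is exactly one equilibrium measure $\mu$, and that $\mu[b]>0$.

Let $P'$ be the pressure of $\varphi_t-\mathbf 1_{[b]}$, attained at a measure $\nu$, so that $P'=\E_t(\nu)-\nu[b]$. Either $\nu[b]>0$, or $\nu\ne\mu$ and $\E_t(\nu)<P(t)$. In both cases $\epsilon:=P(t)-P'$ is positive. For $\zeta=P'$, the right side of \eqref{abramov} is at most $\bar\tau\,\hat m[b]=1$. Hence $\PP(V_{t,P'})\le1$, and Proposition \ref{rpf} gives \eqref{gap}.
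\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The pressure and the cases $t\ge1$}
For an invariant measure $\nu$ on $M$, put $\chi(\nu)=-\int\varphi\,d\nu$. By \eqref{sum} and the bound $J\ge\lambda$, the sum of $-\varphi$ over $\ell$ consecutive blocks is at least $\ell\log\lambda-C$. An ergodic measure that is not carried by $\Sing$ has a regular lift, so its exponent along $E^u$ is positive. Its other exponent is negative because $g$ preserves area. On $\Sing$ both exponents vanish. Thus $\chi(\nu)$ is the integral of the largest Lyapunov exponent, and $\chi(\nu)\ge0$, with equality exactly when $\nu(\Sing)=1$.

Ruelle's inequality states that $h_\nu(g)\le\chi(\nu)$. Equality holds for $\mu_1$ by Pesin's formula (see \cite{BP} for both results), and for every SRB measure by \cite{LS}. Therefore
\[
\E_t(\nu)\le(1-t)\chi(\nu)\quad\text{for all }\nu,\qquad \E_t(\mu_1)=(1-t)\chi(\mu_1),\qquad \chi(\mu_1)>0 .
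\]
Measures carried by $\Sing$ have $\E_t=0$. So $P(t)>0$ for $t<1$ and $P(t)=0$ for $t\ge1$. For $t>1$, we have $\E_t(\nu)=0$ only when $\chi(\nu)=0$, which proves (3).

For $t=1$, the area is an equilibrium measure that gives no mass to $\Sing$. By Proposition \ref{unique}, there is at most one ergodic measure with these two properties. So $\mu_1$ is ergodic, and the other ergodic equilibrium measures are the Dirac measures on $\Sing$. A smooth invariant measure with nonzero exponents is an SRB measure \cite{BP}, so $\mu_1$ is one. Any SRB measure gives no mass to $\Sing$ and has $\E_1=0$, so it equals $\mu_1$. This proves (2).

\subsection*{Uniqueness and analyticity for $t<1$}
Since $P(t)>0$, Proposition \ref{tail} gives a unique equilibrium measure on $\Sigma$. Its projection $\mu_t$ is the unique equilibrium measure on $M$.

Fix $t_*<1$, with $\epsilon$ as in \eqref{gap}. For $(t,\zeta)$ in a small complex neighbourhood of $(t_*,P(t_*))$, we have $|V_{t,\zeta}-V_{t_*,P(t_*)}|\le\epsilon\tau$. The term of $\LL_{V_{t,\zeta}}$ indexed by $w$ is a holomorphic family of operators on $\B$, of norm at most $C\sup_{[w]}|e^{V_{t,\zeta}}|$. By \eqref{gap} the series converges uniformly, so $\LL_{V_{t,\zeta}}$ is holomorphic in $(t,\zeta)$. A simple isolated eigenvalue varies holomorphically, so Proposition \ref{rpf}(a) shows that $\PP(V_{t,\zeta})$ is real analytic near $(t_*,P(t_*))$.

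Its derivative in $\zeta$ is at most $-1$, because $\tau\ge1$. The function $P$ is continuous, and $\PP(V_{t,P(t)})=0$ for $t<1$ by Proposition \ref{unique}. By the implicit function theorem, $P$ is analytic near $t_*$.

\subsection*{Statistical properties for $t<1$}
Let $m=m_{V_{t,P(t)}}$, and let $\mu=\hat m$ be the equilibrium measure on $\Sigma$. It is ergodic with full support, so $\pi$ is an isomorphism from $(\Sigma,\mu)$ to $(M,\mu_t)$. It remains to check the hypotheses of Lemma \ref{gordin}. By \eqref{gap} and Proposition \ref{rpf}(b), $\int e^{\epsilon\tau}dm<\infty$. Consequently the first time $r\ge0$ at which a sequence shows the symbol $b$ satisfies
\begin{equation}\label{wait}
\mu(r\ge j)=\bar\tau^{-1}\sum_{i\ge j}m(\tau>i)\le Ce^{-\epsilon j}.
\end{equation}

We first bound $\beta(n)$. Refine the atoms of $\F_{-k}^0$ by recording all symbols from the last $b$ at or before time $-k$ up to time $r$. This can only increase the sum that defines $\beta(n)$. Each new atom $Z$ prescribes a word $w_0\cdots w_{j-1}b$ ending at time $r$, with $w_i\in\W$. Given $Z$, the return words from time $r$ onward have the law $v\,m$, where $v$ is the density that Proposition \ref{rpf}(b) associates with the cylinder $[w_0\cdots w_{j-1}]$. In particular $\|v\|_\B\le C$.

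The map $(\omega,l)\mapsto\sigma^l\omega$ sends $\widehat T$ to the one-sided shift and $m^\tau$ to the one-sided marginal of $\mu$. So Proposition \ref{young} gives $\|\mu(\,\cdot\mid Z)-\mu\|_{\F_n^\infty}\le C\kappa^{n-r}$ when $r\le n$. Hence
\[
\beta(n)\le C\kappa^{n/2}+2\mu(r>n/2),
\]
which is exponentially small by \eqref{wait}.

Finally we approximate H\"older functions. The densities $v_Z$ are uniformly bounded, so by conditioning on one letter at a time we get $\int\exp(\epsilon\sum_{i<k}\tau\circ T^i)\,dm\le K_1^k$ for some $K_1$. Suppose that $b$ occurs fewer than $k$ times in $[1,n]$. Then either it does not occur in $[1,n/2]$, or some occurrence there is followed by $k$ return words of total length more than $n/2$. By \eqref{wait} and Markov's inequality, this event has measure at most $(C+nK_1^k)e^{-\epsilon n/2}$. That is exponentially small for $k=\lfloor cn\rfloor$ with $c$ small. The same bound holds for $[-n,-1]$ by stationarity.

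On every remaining atom of $\F_{-n}^n$, the symbol $b$ occurs at least $k$ times on each side of time $0$. By Proposition \ref{holder}, the image of such an atom under $\pi$ has diameter at most $C\theta^k$. Thus, for a H\"older function $\psi$ on $M$, the norm $\|\psi\circ\pi-E(\psi\circ\pi\mid\F_{-n}^n)\|_2$ decays exponentially, at a rate that depends on $\psi$ only through its H\"older exponent.

Lemma \ref{gordin} now gives the Bernoulli property, exponential decay of correlations and the Central Limit Theorem for a class containing all H\"older functions. This proves (1). \qed

\end{document}
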